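# Direct images of generalised skeleta in Berkovich spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the direct image theorem of Ducros and Thuillier to generalised skeleta, whose local models are closures of polytopes in $\mathbf R_{\geq0}^n$. We obtain, in every characteristic, a class of such skeleta that is stable under G-gluing, inverse images of relative dimension zero and proper direct images. The images of a fixed generalised skeleton under a compact family of morphisms have finitely many homeomorphism types. Two counterexamples show that the theorem fails for arbitrary skeleta, and that norms of analytic functions do not always provide charts at infinity.

## 0. Introduction

Piecewise linear geometry enters Berkovich's theory through *skeleta*, the subsets on which norms of invertible functions define a piecewise linear structure (written multiplicatively). The basic example is the set $S_n\subset\mathbf G_{\mathrm m}^n$ of Gauss norms $\eta_r\colon\sum a_IT^I\mapsto\max|a_I|r^I$, with $r\in\mathbf R_{>0}^n$. Letting the radii vanish gives its closure $\overline S_n\simeq\mathbf R_{\geq0}^n$ in $\mathbf A^n$. This is no longer a skeleton; it is the model for *generalised* skeleta.

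Berkovich [B99] used skeleta to compute homotopy types, and generalised skeleta occur as targets of the retractions of Hrushovski and Loeser [HL]. Ducros [D12] proved that the preimage of $S_n$ in an $n$-dimensional space is a skeleton. Ducros and Thuillier [DT] proved that proper direct images of such skeleta are skeleta, and built from them the class of *accessible* skeleta. Their introduction leaves two matters open. One is the extension to generalised skeleta, announced there as work in progress. The other is whether the theorem holds for arbitrary skeleta. We treat both.

Write $d_k(x)$ for the Abhyankar rank of a point $x$. Our main result (Theorems 4.1.2 and 4.2.2) holds over any complete non-archimedean field $k$.

**Theorem.** *Let $Y$ be compact, let $g\colon Y\to\mathbf A^n$ have relative dimension zero, and let $f\colon Y\to X$ be any morphism. Then $\Sigma=f(g^{-1}(\overline S_n))$ has a canonical generalised piecewise linear structure, with finitely many charts. Norms of analytic functions and morphisms are piecewise linear for this structure. The space $\Sigma$ is homeomorphic to a finite simplicial complex, and each level set of $d_k$ on $\Sigma$ is a skeleton.*

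*The sets G-covered by such images form a class that contains the $\overline S_n$ and all accessible skeleta. It is stable under G-gluing, finite intersections, inverse images of relative dimension zero and proper direct images.*

The result is uniform in $f$: for $k$ algebraically closed, if $f$ varies in a compact analytic family, only finitely many homeomorphism types of images occur (Theorem 4.3.1). This appears to be new even for ordinary skeleta.

The proof has three steps.

*First step.* We show that the relation $f(y)=f(y')$ is described by finitely many monomial inequalities, up to infinity and uniformly in parameters. A priori it involves infinitely many functions. We express it instead by the existence of a point of $Y\times_XY$ at which two given tuples both define Gauss norms. This turns out to be a first-order condition in Lipshitz's language of subanalytic sets.

*Second step.* Gabber's local uniformization theorem covers $g^{-1}(\overline S_n)$ by finitely many products of a compact polytope and a cube $[0,\varepsilon]^r$.

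*Third step.* A quotient by a piecewise linear relation need not be piecewise linear, so charts must still be built. At finite distance we use the theorem of [DT], which is thus an input to ours. At infinity we use the fact that $d_k$ drops whenever the image really moves.

We close with some remarks.

⋄ The direct image theorem is false for arbitrary skeleta. Over every $k$, the bidisc contains a skeleton that is a segment of Abhyankar points and whose projection to the disc is an infinite star (Proposition 5.1.1).

⋄ It is also false for generalised skeleta if charts are required to be norms of analytic functions (Proposition 5.2.1). The definition of a skeleton therefore cannot simply be transposed.

⋄ Our charts are G-local, as in [DT]; we do not claim a global embedding in $\mathbf R_{\geq0}^N$. In the uniform statement the morphism and its target vary, but the source skeleton is fixed.

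## 1. Generalised piecewise linear geometry

As in [DT], we fix $k$ and a subgroup $\Gamma\subset\mathbf R_{>0}$ with $|k^\times|\Gamma\neq\{1\}$. Put $\Delta=(|k^\times|\Gamma)^{\mathbf Q}$ and $c=(\mathbf Q,\Delta)$.

### 1.1. Definitions

**1.1.1.** A subset of $\mathbf R_{\geq0}^n$ is *definable* if it is a Boolean combination of sets $\{ax^I\leq bx^J\}$, with $a,b\in\Delta\cup\{0\}$ and $I,J\in\mathbf N^n$. By quantifier elimination for divisible ordered groups, definable sets are stable under first-order operations. A map is definable if its graph is. A *generalised polytope* is a compact definable set. A *definable family* consists of the fibres of a definable subset of $\mathbf R_{\geq0}^n\times\mathbf R_{>0}^M$ over all real parameters. The *kernel* of a map $\varphi$ is the relation $\varphi(a)=\varphi(b)$.

**1.1.2.** A *cell* is a nonempty, possibly unbounded, subset of $\mathbf R_{>0}^n$ defined by finitely many of the above inequalities. Every generalised polytope is a finite union of closures of cells lying in coordinate strata. Through $-\log$ we regard a cell $F$ as a convex polyhedron with rational slopes, and use these standard facts.

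* **(P1)** The image of $F$ under a rational linear map is a cell, and $F$ maps openly onto it.
* **(P2)** $F=F_0+\operatorname{rec}F$, where $F_0\subset F$ is a compact cell and the recession cone $\operatorname{rec}F$ is generated by finitely many integral vectors.
* **(P3)** Suppose that along a sequence in $F$ finitely many rational forms $\ell_i$ tend to $+\infty$, while finitely many others $\ell'_j$ stay bounded. Then some $v\in\operatorname{rec}F$ has all $\ell_i(v)>0$ and all $\ell'_j(v)=0$.

For (P3), apply (P2) after adding bounds on the $\ell'_j$ to the inequalities of $F$.

**1.1.3. Definition.** A *compact generalised $c$-piecewise linear space* is a compact Hausdorff space $\Sigma$ with a finite atlas. An *atlas* is a family of continuous injections $\psi_i\colon P_i\to\Sigma$ from generalised polytopes, whose images cover $\Sigma$, such that all relations $\psi_i(a)=\psi_j(b)$ are definable. Two atlases are equivalent if their union is an atlas. Definability of subsets and maps is tested in charts.

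When all $P_i$ lie in $\mathbf R_{>0}^{n_i}$, these are the compact $c$-piecewise linear spaces of [DT].

### 1.2. Maps that are linear on cells

We use additive coordinates. A map $\varphi$ is *linear on a cell $F$* if there is a rational subspace $\Lambda$ such that, for $a,b\in F$, one has $\varphi(a)=\varphi(b)$ if and only if $a-b\in\Lambda$. The first lemma is a variant of [DT, Th. 3.3.3(A)].

**1.2.1. Lemma.** *Let $R$ be a definable equivalence relation with finite classes on a cell $B$. Then $B$ is a finite union of cells, each meeting every class at most once.*

*Proof.* The classes have bounded size, by o-minimality. Work in a saturated divisible ordered group containing $\log\Delta$. By compactness, it suffices to show that each point $p$ of $B$ over this group lies in a suitable cell. Otherwise saturation gives equivalent points $a\neq b$ lying in every cell that contains $p$. Thus, for every $c$-affine form $\ell$,
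$$\ell(p)\geq0\ \Longrightarrow\ \ell(a)\geq0\text{ and }\ell(b)\geq0.\tag{1}$$

Let $Z(a)$ and $Z(b)$ be the finite-dimensional $\mathbf Q$-spaces of $c$-affine forms vanishing at $a$ and at $b$. One contains the other. Indeed, suppose $\ell\in Z(a)\setminus Z(b)$ and $\ell'\in Z(b)\setminus Z(a)$. Up to signs and symmetry, $0\leq\ell(p)\leq\ell'(p)$. Then (1) gives $0\leq\ell(b)\leq\ell'(b)=0$, a contradiction.

Since the classes are finite, $a$ and $b$ are $c$-affine functions of each other. So $Z(a)$ and $Z(b)$ have the same dimension, and are equal. By (1), every $c$-affine form now has the same sign at $a$ and at $b$. These points therefore lie in the same definable sets. In particular they have the same position in the lexicographic order of their common class, so $a=b$, a contradiction. ∎

**1.2.2. Lemma.** *Let $\varphi$ be a continuous map with definable kernel from a cell $C$ to a Hausdorff space. Suppose every compact subcell is a finite union of cells on which $\varphi$ is linear. Then so is $C$.*

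*Proof.* We may assume $C$ is full-dimensional. By definable choice [vdD, Ch. 6], a piecewise affine map, possibly discontinuous, selects a representative of each class. So $C$ is covered by finitely many full-dimensional cells on whose *interiors* $\varphi$ is linear. Replace $C$ by one of them. Let $\Lambda$ be its subspace and $\pi$ the projection modulo $\Lambda$.

If $a,b\in C$ and $a-b\in\Lambda$, move both points towards an interior point by the same homothety. Continuity gives $\varphi(a)=\varphi(b)$. Hence $\varphi=\overline\varphi\circ\pi$ on $C$.

By hypothesis, $C$ is a countable union of full-dimensional cells $C'$ on which $\varphi$ is linear. Their subspace must be $\Lambda$, so $\overline\varphi$ is injective on each $\pi(C')$. The fibres of $\overline\varphi$ are therefore countable and semilinear, hence finite. Apply Lemma 1.2.1 to $\pi(C)$ and pull the resulting cells back to $C$. ∎

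### 1.3. Charts at infinity

Let $Q\subset\mathbf R_{>0}^m$ be a compact full-dimensional cell, let $\varepsilon\in\Delta$, and put $P=Q\times[0,\varepsilon]^r$. For $I\subset\{1,\dots,r\}$, let $P_I$ be the stratum where exactly the coordinates indexed by $I$ vanish.

**1.3.1. Proposition.** *Let $\varphi$ be a continuous map with definable kernel from $P$ to a Hausdorff space, and let $d\colon\varphi(P)\to\mathbf N$ be a function. Assume:*

* *(a) On each stratum, $d\circ\varphi$ is constant, and every compact subcell is a finite union of cells on which $\varphi$ is linear.*
* *(b) If $a\in P_I$, and $b\in P$ is close enough to $a$ and has the same coordinates outside $I$, then $\varphi(b)=\varphi(a)$ or $d(\varphi(b))>d(\varphi(a))$.*

*Then $P$ is a finite union of closures $\overline F$ of cells $F\subset P_\emptyset$ with the following properties.*

1. *Some continuous definable map $\chi\colon\overline F\to\mathbf R_{\geq0}^N$ has the same kernel as $\varphi|_{\overline F}$.*
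2. *The function $d$ is lower semicontinuous on $\varphi(\overline F)$. Each of its nonempty level sets there is $\varphi(C)$ for a cell $C$ in a stratum, and $C\to\varphi(C)$ is open.*

*Proof.* In additive coordinates, $P=Q\times[0,\infty]^r$. Let $\mathrm{pr}_I\colon P_\emptyset\to P_I$ set the coordinates $x_i$, $i\in I$, equal to $\infty$.

*Choice of the cells.* Apply Lemma 1.2.2 to every stratum. Pull the resulting cells back by the $\mathrm{pr}_I$, intersect them, and cut along the hyperplanes $x_i=x_j$. Keep only the full-dimensional cells. They cover $P_\emptyset$, so their closures cover $P$. On each such cell $F$, the $x_i$ are totally ordered and every $\varphi\circ\mathrm{pr}_I$ is linear.

Fix $F$. The strata met by $\overline F$ are indexed by a chain $\emptyset=I_0\subsetneq\dots\subsetneq I_s$. Say that $v\in\operatorname{rec}F$ has *type $j$* if its nonzero coordinates are exactly those in $I_j$. Such vectors exist by (P3). Together with (P1), this gives $\overline F\cap P_{I_j}=\mathrm{pr}_{I_j}(F)$.

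Put $\varphi_j=\varphi\circ\mathrm{pr}_{I_j}$ on $F$. Let $\Lambda_j\supset\mathbf R^{I_j}$ be its subspace, and let $\delta_j$ be the value of $d\circ\varphi_j$. For $j<j'$ and $v$ of type $j'$,
$$\varphi_{j'}(a)=\lim_{\tau\to\infty}\varphi_j(a+\tau v).$$
It follows that $\Lambda_j\subset\Lambda_{j'}$, and that $\varphi_j=\varphi_{j'}$ if $v\in\Lambda_j$. On the other hand, if $\delta_j\leq\delta_{j'}$, then (b) makes $\varphi_j(a+\tau v)$ eventually constant, so $v\in\Lambda_j$. We have proved:

> $(*)$ For $j<j'$ one has $\delta_j\geq\delta_{j'}$. Equality holds if and only if $\Lambda_j$ contains a vector of type $j'$, and then $\varphi_j=\varphi_{j'}$.

*Construction of $\chi$.* Let $\delta$ be one of the $\delta_j$, and take the largest $j$ with $\delta_j=\delta$. Choose a rational linear map $\pi_\delta$ to some $\mathbf R^q$ with kernel $\Lambda_j$. The set $F^{\geq\delta}=\{d\circ\varphi\geq\delta\}$ is the open subset of $\overline F$ where the coordinates outside $I_j$ are finite. The map $\pi_\delta$ extends continuously to it.

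We claim that the sup norm $\|\pi_\delta\|$ tends to $\infty$ at every point of $\overline F\setminus F^{\geq\delta}$. Otherwise $\pi_\delta$ is bounded along a sequence in $F$ converging to a point of $P_{I_{j'}}$, with $j'>j$. Then (P3) gives a vector of type $j'$ in $\Lambda_j$, contradicting $(*)$.

Consequently the definable map
$$\chi_\delta=\bigl(\|\pi_\delta\|,\ \pi_{\delta,1}+2\|\pi_\delta\|,\ \dots,\ \pi_{\delta,q}+2\|\pi_\delta\|\bigr),$$
extended by $(\infty,\dots,\infty)$ outside $F^{\geq\delta}$, is continuous on $\overline F$. Put $\chi=(\chi_\delta)_\delta$.

The subspaces $\Lambda_j$ increase with $j$. So $\chi(a)=\chi(b)$ if and only if $d\circ\varphi$ has the same value $\delta$ at $a$ and $b$, and $\pi_\delta(a)=\pi_\delta(b)$. By $(*)$ this means $\varphi(a)=\varphi(b)$, which proves (1).

By compactness, $\varphi(\overline F)$ is homeomorphic to $\chi(\overline F)$. Under this homeomorphism, $\{d\geq\delta\}$ is the open set where $\chi_\delta$ is finite, and $\{d=\delta\}$ is identified with $\pi_\delta(F)$. Now (2) follows from (P1), with $C=\mathrm{pr}_{I_j}(F)$. ∎

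### 1.4. Topological types

**1.4.1. Lemma.** *Let $P$ be a generalised polytope and $(R_\lambda)$ a definable family of subsets of $P\times P$. Consider the quotients $P/R_\lambda$ for which $R_\lambda$ is a closed equivalence relation. They are homeomorphic to finite simplicial complexes, and have finitely many homeomorphism types.*

*Proof.* In multiplicative coordinates all the data are semialgebraic, including the set of relevant parameters. Take such a parameter $\lambda$ in any real closed extension of $\mathbf R$. The quotient of a closed bounded semialgebraic set by a closed semialgebraic equivalence relation exists semialgebraically [Br], and can be triangulated [vdD, Ch. 8]. So there is a continuous semialgebraic surjection with kernel $R_\lambda$ from $P$ onto a finite complex.

For a fixed complex and a fixed bound on the complexity of the surjection, its existence is a semialgebraic condition on $\lambda$. By first-order compactness, finitely many such conditions cover all parameters. Over $\mathbf R$ the surjection is a topological quotient map. ∎

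## 2. Gaussian loci

### 2.1. Conventions and recollections

Analytic spaces are Hausdorff and $\Gamma$-strict, and *domain* means $\Gamma$-strict analytic domain. We omit the superscript "an" from $\mathbf A^n$ and $\mathbf G_{\mathrm m}^n$. A tilde denotes graded reduction, so $d_k(x)$ is the transcendence degree of $\widetilde{\mathscr H(x)}$ over $\widetilde k$. The ordinary residue field of $M$ is written $\operatorname{res}M$. Subsets $\Sigma_i$ *G-cover* $\Sigma$ if each $x\in\Sigma$ has a neighbourhood that is a finite union of $\Sigma_i$ containing $x$.

**2.1.1.** We use two results on $c$-skeleta.

* **(S1)** ([D12, Th. 5.1]; [DT, Th. 5.1.3].) If $\dim Y\leq n$ and $u\colon Y\to\mathbf G_{\mathrm m}^n$ is a morphism, then $u^{-1}(S_n)$ is a $c$-skeleton. If moreover $Y$ is compact and $k$ is algebraically closed, then $u_L^{-1}(S_{n,L})\to u^{-1}(S_n)$ is bijective for every complete extension $L$.
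* **(S2)** ([DT, Th. 9.1.12 and 9.2.3].) Call a set *ordinary* if it is G-covered by images of compact piecewise linear subsets of skeleta as in (S1). These are the accessible skeleta of [DT]. An ordinary set is a $c$-skeleton, and $d_k$ is locally constant on it.

Morphisms induce $c$-piecewise linear maps between $c$-skeleta [DT, 4.3.4].

**2.1.2.** A tuple in a valued extension of $L$ is *Gaussian over $L$* if the graded reductions of its nonzero entries are algebraically independent over $\widetilde L$. Thus $g(y)\in\overline S_n$ if and only if the tuple $g(y)$ is Gaussian over $k$. This is a closed condition on $y$. For tuples with nonzero entries, it is invariant under monomial substitutions with nonzero determinant.

**2.1.3. Lemma.** *Let $w$ be a point of an $L$-analytic space $W$, and let $L'/L$ be a complete extension. Some $w'\in W_{L'}$ above $w$ has the property that every tuple of $\mathscr H(w)$ that is Gaussian over $L$ is Gaussian over $L'$.*

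*Proof.* Lift a transcendence basis of $\widetilde{\mathscr H(w)}/\widetilde L$ to a tuple $b$. This embeds $\mathscr H(\eta_{|b|,L})$ in $\mathscr H(w)$. Choose a complete compositum of $\mathscr H(w)$ and $\mathscr H(\eta_{|b|,L'})$ over that field; it defines $w'$. The basis $\widetilde b$ stays independent over $\widetilde L'$, hence so does every independent family of $\widetilde{\mathscr H(w)}$. ∎

### 2.2. Fields with analytic structure

Fix a complete algebraically closed extension $K$ of $k$ with $|K^\times|=\Delta$. Let $\mathscr L$ be the language of valued fields with inversion, constants for $K$, and symbols for the separated power series over $K$. These series include the Tate algebras, viewed as functions on unit polydiscs.

A *model* is an algebraically closed valued extension of $K$ with the corresponding separated analytic structure [CL, §4]. Every complete algebraically closed extension of $K$ is a model. We use the following results of Cluckers and Lipshitz, which go back to [Li] and [LR].

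* **(A1)** [CL, Th. 4.5.15]. Models eliminate quantifiers in $\mathscr L$. In particular, inclusions of models are elementary.
* **(A2)** [CL, §4.5, Th. 4.5.11]. A substructure of a model is a henselian field. Its analytic structure extends uniquely to its algebraic closure, by Weierstrass division, making that closure a submodel.
* **(A3)** [CL, Th. 5.5.3]. Let $t(x)$ be a one-variable term with parameters in a model $M$. Outside a finite set, the valuation ring is covered by finitely many sets defined in the language of valued fields, on each of which $t=qE$. Here $q\in M(x)$, $|E|=1$, and the residue of $E$ takes finitely many values.

Let $a$ lie in a model containing $M$. By (A1) and (A3), the substructure generated by $M$ and $a$ is an immediate extension of $M(a)$. Its isomorphism type over $M$ is determined by that of the valued field $M(a)$ with its generator $a$.

**2.2.1. Lemma.** *Suppose an $\mathscr L$-formula defines a family of subsets of $(\operatorname{res}M)^N$ in each model $M$. Then all its members belong to one constructible family, independent of $M$, with parameters in $\operatorname{res}M$. The same holds for subsets of $|M|^N$, with a definable family in the sense of 1.1.1 and parameters in $|M^\times|$.*

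*Proof.* By compactness it suffices to prove the following. If two residue tuples $\alpha,\alpha'$ in an extension of $M$ have the same field type over $\operatorname{res}M$, they have the same $\mathscr L$-type over $M$; and similarly for tuples of values and their ordered group types.

In the residue case, let $\tau$ be an isomorphism between the algebraic closures of $(\operatorname{res}M)(\alpha)$ and $(\operatorname{res}M)(\alpha')$ that fixes $\operatorname{res}M$ and sends $\alpha$ to $\alpha'$. Suppose we have an $M$-isomorphism $\sigma\colon M_1\to M_1'$ of submodels inducing a restriction of $\tau$, and that $\alpha_i\notin\operatorname{res}M_1$.

Lift $\alpha_i,\alpha'_i$ to $a,a'$. Both lifts are Gaussian, so $\sigma$ extends to the valued fields $M_1(a)\to M'_1(a')$. It then extends to the generated substructures and, by (A2), to their algebraic closures. The generated substructure is henselian with residue field $(\operatorname{res}M_1)(\alpha_i)$. So we can correct the extension by a Galois automorphism to make it induce $\tau$. Iterating and applying (A1) proves the claim.

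For values, argue in the same way with elements $a,a'$ having the prescribed new norms. No correction is needed. ∎

### 2.3. Definability of Gaussian loci

For empty $u,u'$ and $S$ a point, the next theorem is the polyhedrality of tropicalisations, which Martin derived from Lipshitz's theory [Ma, Th. 6.1]; see also [Yu, §9]. What we need is to impose two Gaussian conditions at the same point.

**2.3.1. Theorem.** *Let $W\to S$ be a morphism of compact spaces. Let $v=(v_1,\dots,v_N)$ be analytic functions on $W$, and let $u,u'$ be two subtuples of $v$. For $s\in S$ put*
$$E_s=\{|v(w)|:\ w\in W_s,\ u(w)\text{ and }u'(w)\text{ are each Gaussian over }\mathscr H(s)\}.$$
*The sets $E_s$ belong to one definable family. If $S=\mathscr M(k)$, the set $E_s$ is definable.*

*Proof.* We may assume $W$ and $S$ are affinoid. Then $W_K$ and $S_K$ embed in unit polydiscs. Their points, the projection and the functions $v_i$ are $\mathscr L$-definable.

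Given $s$, choose a complete algebraically closed field $L$ containing $K$ and $\mathscr H(s)$ over $k$, with $|L|=\mathbf R_{\geq0}$. Let $\bar s\in S(L)$ be the resulting point. By Lemma 2.1.3, $E_s$ can be computed on $W_{\bar s}$, using tuples Gaussian over $L$.

For $b\in L^N$, and with the convention $0/0=0$, put
$$Z(\bar s,b)=\bigl\{(\operatorname{res}(v_i(w)/b_i))_i:\ w\in W_{\bar s}(L),\ |v(w)|=|b|\bigr\}.$$
By Lemma 2.2.1 this is a member $\mathbf Z_\beta$ of a fixed constructible family. By (A1), the equality $Z(\bar s,b)=\mathbf Z_\beta$ persists over every complete algebraically closed extension $L'$ of $L$. Every point of $W_{\bar s}$ comes from an $L'$-point for some such $L'$, and every extension of $\operatorname{res}L$ embeds in some $\operatorname{res}L'$.

Let $J$ and $J'$ index the entries of $u$ and $u'$ for which $b_i\neq0$. Then $|b|\in E_s$ if and only if $\mathbf Z_\beta$ has a point, over some extension field, whose $J$-coordinates and whose $J'$-coordinates are each algebraically independent over $\operatorname{res}L$. Equivalently:

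> Some irreducible component of the closure of $\mathbf Z_\beta$ dominates both $\mathbf A^J$ and $\mathbf A^{J'}$.

This is a constructible condition on $\beta$. Indeed, over the generic point of an irreducible parameter variety, the components become geometrically irreducible after a finite extension. The decomposition and the dimensions of the projections spread out over a dense open set [EGA, §§9.5, 9.7], and one concludes by noetherian induction.

Hence the condition $|b|\in E_s$ is expressed by a single $\mathscr L$-formula in $(\bar s,b)$. The first assertion follows from the second part of Lemma 2.2.1. If $S=\mathscr M(k)$, the formula has parameters in $K$ only. Applying the lemma with $M=K$, and then (A1), gives constants in $\Delta$. ∎

## 3. Tubes

### 3.1. Neighbourhoods of a zero section

Let $\mathbf D_\varepsilon$ be the closed disc of radius $\varepsilon\in|k^\times|\Gamma$, and let $D$ be affinoid. For $z\in D$ and $\rho\in[0,\varepsilon]^r$, denote by $[z,\rho]$ the point $\sum a_\nu t^\nu\mapsto\max|a_\nu(z)|\rho^\nu$ of $D\times\mathbf D_\varepsilon^r$.

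**3.1.1. Lemma.** *Let $V$ be a compact domain of $D\times\mathbf D_\varepsilon^r$, with trace $V_0$ on $\{t=0\}$. For small $\varepsilon'$, one has $V\cap(D\times\mathbf D_{\varepsilon'}^r)=V_0\times\mathbf D_{\varepsilon'}^r$.*

*Proof.* By the Gerritzen–Grauert theorem we may assume $V$ is a rational domain $\{|f_i|\leq\lambda_i|f_0|\}$, with $\lambda_0=1$. The function $\max_i|f_i|/\lambda_i$ has a lower bound $\mu>0$. So the inequalities are unchanged when each $f_i$ is perturbed by less than $\lambda_i\mu$. For small $\varepsilon'$ we may therefore replace $f_i$ by $f_i(\cdot,0)$. ∎

**3.1.2. Lemma.** *Let $f\colon D\times\mathbf D_\varepsilon^r\to X$ be a morphism, let $z\in D$, and put $x_\rho=f([z,\rho])$. For all small $\rho$, either $x_\rho=x_0$ or $d_k(x_\rho)>d_k(x_0)$.*

*Proof.* By Lemma 3.1.1 we may assume $X=\mathscr M(A)$. Choose $b_1,\dots,b_\delta\in A$ whose reductions at $x_0$ form a transcendence basis of $\widetilde{\mathscr H(x_0)}/\widetilde k$. For small $\rho$, the constant term of each $b_i\circ f$ strictly dominates at $[z,\rho]$. So the reductions of the $b_i(x_\rho)$ are independent over $\widetilde k$ and lie in $\widetilde{\mathscr H(z)}$.

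If $x_\rho\neq x_0$, some $a\in A$, with $a\circ f=\sum a_\nu t^\nu$, satisfies $\max|a_\nu(z)|\rho^\nu>|a_0(z)|$. Its reduction is a nonconstant polynomial in the $\widetilde t_i$ over $\widetilde{\mathscr H(z)}$, hence transcendental over that graded field. Thus $d_k(x_\rho)\geq\delta+1$. ∎

**3.1.3. Definition.** A *tube* is a space $U=D\times\mathbf D_\varepsilon^r$, with $D$ affinoid, together with:

* a morphism $u\colon D\to\mathbf G_{\mathrm m}^e$ of relative dimension zero;
* a morphism $h\colon D\to\mathbf G_{\mathrm m}^m$ such that $|h|$ maps $u^{-1}(S_e)$ bijectively onto a compact full-dimensional cell $Q$.

The morphism $G=(u,t)\colon U\to\mathbf A^{e+r}$ has relative dimension zero. For $z\in u^{-1}(S_e)$, the graded field $\widetilde{\mathscr H(z)}$ is algebraic over $\widetilde k(\widetilde u)$. Therefore
$$G^{-1}(\overline S_{e+r})=\{[z,\rho]:\ z\in u^{-1}(S_e),\ \rho\in[0,\varepsilon]^r\}.$$
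We call this compact set the *core* of the tube. The map $(|h|,|t|)$ is a homeomorphism from the core onto $P=Q\times[0,\varepsilon]^r$. Let $\iota$ be its inverse. The core over a complete extension $L$ is $G_L^{-1}(\overline S_{e+r,L})$.

### 3.2. Uniformization by tubes

**3.2.1. Proposition.** *Assume $k$ is perfect. Let $Y$ be compact of dimension at most $n$, and let $g\colon Y\to\mathbf A^n$ be a morphism.*

1. *There are finitely many tubes with morphisms to $Y$ such that, over every complete extension $L$, the closure of $g_L^{-1}(S_{n,L})$ is the union of the images of their cores.*
2. *If $g$ has relative dimension zero, the same holds for $g_L^{-1}(\overline S_{n,L})$.*

*Proof.* For (2), apply (1) to each subspace $\{g_i=0,\ i\in I\}$, which has dimension at most $n-|I|$, with the remaining $g_i$. We prove (1). We may assume $Y=\mathscr M(A)$ with $A$ an integral domain and all $g_i\neq0$.

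*Reduction to normal crossings.* The ring $A$ is excellent [D09]. Gabber's theorem [ILO, VII, Th. 1.1, with II, Th. 3.2.1] provides finitely many regular integral schemes $\mathscr X_i$, of finite type, dominant and generically finite over $\operatorname{Spec}A$, with two properties.

* The zero locus of $\prod_j g_j$ on $\mathscr X_i$ is the support of a strict normal crossings divisor.
* Some proper surjective $\mathscr Y\to\operatorname{Spec}A$ factors, Zariski locally on $\mathscr Y$, through the $\mathscr X_i$.

Choose a compact neighbourhood of each point $x$ of each $\mathscr X_i^{\mathrm{an}}$. Since $\mathscr Y^{\mathrm{an}}$ is compact and surjects onto $Y$, the images of finitely many of these neighbourhoods cover $Y$. They still do so over $L$. It therefore suffices to prove (1) for one compact domain that is a neighbourhood of a given $x$.

If $x$ is not in the closure of $g^{-1}(S_n)$, take a neighbourhood disjoint from that set; it also misses $g_L^{-1}(S_{n,L})$. Assume from now on that $x$ is in the closure.

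Near $x$, write $g_i=(\text{unit})\cdot t^{\alpha_i}$, where $t_1,\dots,t_r$ define the branches of the divisor through $x$. Let $q\leq r$ be the rank of $(\alpha_i)$. After a nonsingular monomial substitution, the last $n-q$ entries of $g$ form a tuple $u$ of units. By closedness, $u(x)$ is Gaussian. Hence
$$n-q\leq d_k(x)\leq\dim_x\{t=0\}\leq n-r.$$
So $q=r$ and all these numbers equal $e=n-r$. A further substitution turns $g$ into $(t_1^\ell w_1,\dots,t_r^\ell w_r,u)$, with $\ell>0$ and units $w_j$.

*A product neighbourhood.* This step is a local form of Kiehl's tubular neighbourhood theorem [Ki]. The ambient space and $\{t=0\}$ are regular [D09], hence quasi-smooth because $k$ is perfect. So $t$ can be completed to a map $(s,t)$ to $\mathbf A^e\times\mathbf A^r$ that is quasi-étale at $x$. An affinoid neighbourhood $N$ of $x$ is then a domain in a space $N'$ étale over $\mathbf A^n$ [D18, §§5.3–5.4].

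Put $D'=\{t=0\}\subset N'$. The germs $(N',x)$ and $(D'\times\mathbf A^r,(x,0))$ are étale over the same germ of $\mathbf A^n$, with the same residue field extension. They are therefore isomorphic over $\mathbf A^n$ [B93, Th. 3.4.1]. Shrinking $N$ and using Lemma 3.1.1, we get a neighbourhood $D\times\mathbf D_\varepsilon^r$ of $x$, with $D$ affinoid of dimension $e$ and disc coordinates $t$.

*Conclusion.* The restriction $u|_D$ has relative dimension zero at $x$. This is an open condition [D07], so we may assume it holds on $D$. Shrink $\varepsilon$ until $|w-w(\cdot,0)|<|w|$ for each unit $w$ among the $w_j$ and $u_i$. Put $G=(u|_D,t)$.

Over any $L$, at a point where $u$ is Gaussian, the reductions of the $w_j$ are algebraic over $\widetilde L(\widetilde u)$. Hence $g_L^{-1}(S_{n,L})=G_L^{-1}(S_{n,L})$ on our neighbourhood. Since $[z,\rho]$ is continuous in $\rho$, the closure of this set is $G_L^{-1}(\overline S_{n,L})$.

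Finally, $(u|_D)^{-1}(S_e)$ is a compact $c$-skeleton by (S1). It is therefore covered by finitely many affinoid domains of $D$, on each of which norms of invertible functions identify its trace with a compact cell. Dropping redundant functions makes the cell full-dimensional. These domains give the required tubes. ∎

## 4. Direct images of generalised skeleta

In this section we assume $k$ is perfect. For general $k$, let $k'$ be its completed perfection. The map $X_{k'}\to X$ is a homeomorphism that identifies domains and $c$-skeleta [DT, 4.2.4 and 4.2.7]. It preserves $d_k$ and Gaussian tuples. One defines the notions below by passing to $k'$, and obtains the theorem of the introduction over $k$.

### 4.1. The compact case

**4.1.1. Definition.** A *block* of $X$ is a finite union of sets $f(g^{-1}(\overline S_n))$, where $Y$ is compact, $g\colon Y\to\mathbf A^n$ has relative dimension zero, and $f\colon Y\to X$ is a morphism. A *parametrisation* is a map $\varphi=f\circ\iota\colon P\to X$, where $f\colon U\to X$ is a morphism from a tube.

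By Proposition 3.2.1, the blocks are exactly the finite unions of images of parametrisations.

**4.1.2. Theorem.** *A block $\Sigma\subset X$ has a unique structure of compact generalised $c$-piecewise linear space for which all parametrisations with values in $\Sigma$ are definable. Moreover:*

1. *For a compact domain $V$ and $a\in\mathscr O(V)$, the set $\Sigma\cap V$ and the function $|a|$ on it are definable.*
2. *For every morphism $f\colon X\to X'$, the image $f(\Sigma)$ is a block and $\Sigma\to f(\Sigma)$ is definable.*
3. *The blocks contained in $\Sigma$ are exactly its closed definable subsets. The intersection of two blocks is a block.*
4. *The function $d_k$ is lower semicontinuous on $\Sigma$. Its level sets are definable and are ordinary skeleta, whose usual piecewise linear structure is the induced one.*
5. *The space $\Sigma$ is homeomorphic to a finite simplicial complex.*

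*Proof. Comparison of two parametrisations.* Let $\varphi_i=f_i\circ\iota_i$, for $i=1,2$. The space $W=U_1\times_XU_2$ is compact and surjects onto the set of pairs of points with the same image in $X$. Apply Theorem 2.3.1 to $W$, with $v=(G_1,h_1,G_2,h_2)$ and subtuples $G_1,G_2$. After a coordinate projection, we find that
$$\{(a,b)\in P_1\times P_2:\ \varphi_1(a)=\varphi_2(b)\}\quad\text{is definable.}\tag{2}$$

*The atlas.* Let $\varphi$ be a parametrisation. Its kernel is definable by (2). We check the hypotheses of Proposition 1.3.1 with $d=d_k$. Hypothesis (b) is Lemma 3.1.2, after the discs not indexed by $I$ are absorbed into $D$.

For (a), let $C$ be a compact cell in $P_I$. Then $\iota(C)$ is a compact piecewise linear subset of a skeleton as in (S1), on the subspace where exactly the $t_i$, $i\in I$, vanish. The map $(|h|,|t|)$ identifies it piecewise linearly with $C$ [DT, Lemma 3.2.11]. By (S2), $\varphi(C)$ is ordinary and $\varphi|_C$ is $c$-piecewise linear. So $C$ is a finite union of cells on which $\varphi$ is linear. Also $d_k\circ\varphi$ is constant on the connected set $C$. Such cells exhaust $P_I$, so (a) holds.

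For each resulting pair $(\overline F,\chi)$, the map $\varphi$ induces a continuous injection $\chi(\overline F)\to X$ from a generalised polytope. Do this for finitely many parametrisations covering $\Sigma$. By (2), these injections form an atlas, and every parametrisation into $\Sigma$ is definable for it. Any structure with this last property makes our charts definable, which gives uniqueness.

*Proof of assertions 1, 2 and 5.* For assertion 1, given a tube $p\colon U\to X$, apply Theorem 2.3.1 to $p^{-1}(V)$, with $v=(G,h,a\circ p)$ and the subtuple $G$. Assertion 2 holds because $f\circ\varphi$ is a parametrisation whenever $\varphi$ is. For assertion 5, note that $\Sigma$ is the quotient of a finite disjoint union of generalised polytopes by a closed definable relation, and apply Lemma 1.4.1.

*Proof of assertion 3.* By formula (2), the trace on $\Sigma$ of any block is closed and definable. It remains to show that a closed definable subset is a block. Pulling back by parametrisations, it suffices to treat $\iota(\overline F)\subset U$ for a cell $F$ in a stratum of $P$. After setting some $t_i$ equal to zero, we may assume $F\subset P_\emptyset$.

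By (P2), $F=F_0+\sum_{j=1}^s\mathbf R_{\geq0}v_j$, with $F_0$ compact and $v_j\in\mathbf N^r$. Let $U_0\subset U$ be the affinoid domain where $(|h|,|t|)\in F_0$. Consider
$$U_0\times\mathbf D_1^s\longrightarrow U,\qquad(z,t,\tau)\longmapsto\Bigl(z,\bigl(t_i\textstyle\prod_j\tau_j^{v_{ji}}\bigr)_i\Bigr).$$
The morphism $(u,t,\tau)$ on the source has relative dimension zero. Where this tuple is Gaussian, the nonzero functions $t_i\prod_j\tau_j^{v_{ji}}$ have independent reductions over $\widetilde{\mathscr H(z)}$. So the Gaussian locus maps into the core. Computing the radii shows that its image is $\iota(\overline F)$, which is thus a block.

*Proof of assertion 4.* Lower semicontinuity follows from Proposition 1.3.1(2), since finitely many closed charts cover $\Sigma$. A level set $\Sigma^\delta$ is definable because its pullback by a parametrisation is a union of strata.

By the same proposition, $\Sigma^\delta$ is a finite union of relatively closed sets $\varphi(C)$, with $C\to\varphi(C)$ open. It is therefore G-covered by the ordinary skeleta $\varphi(C')$, for compact cells $C'\subset C$. Hence it is ordinary. The surjection $C'\to\varphi(C')$ is definable for both piecewise linear structures on $\varphi(C')$, so these structures agree. ∎

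Properness on the skeleton can now be dropped when the data extend to a compact space.

**4.1.3. Corollary.** *Let $Y$ be compact of dimension at most $n$, and let $g\colon Y\to\mathbf A^n$ and $f\colon Y\to X$ be arbitrary morphisms. Then $f(g^{-1}(S_n))$ is a definable subset of a block.*

*Proof.* The closure of $g^{-1}(S_n)$ is a block by Proposition 3.2.1(1). Within it, $g^{-1}(S_n)$ is defined by $\prod|g_i|>0$. Apply assertions 1 and 2 of Theorem 4.1.2. ∎

### 4.2. Generalised accessible skeleta

**4.2.1. Definition.** A subset $\Sigma\subset X$ is a *generalised accessible skeleton* if each of its points has a neighbourhood in $\Sigma$ that is a block.

Every compact subset of $\Sigma$ then lies in a block contained in $\Sigma$. The structures of these blocks are compatible, and define the piecewise linear structure of $\Sigma$.

**4.2.2. Theorem.** *Generalised accessible skeleta form the smallest class that contains the $\overline S_n$ and is stable under:*

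* *(a) G-gluing;*
* *(b) inverse image by a morphism $f$ of relative dimension zero at every point of $f^{-1}(\Sigma)$;*
* *(c) direct image by a morphism whose restriction to $\Sigma$ is topologically proper.*

*The class is stable under finite intersections. The ordinary skeleta are exactly its members on which $d_k$ is locally constant.*

*Proof.* The trace of $\overline S_n$ on a closed polydisc is a block, so $\overline S_n$ is in the class.

(a) Suppose $\Sigma_1,\dots,\Sigma_m$ are members containing $x$, whose union is a neighbourhood of $x$ in $\Sigma$. Choose a block neighbourhood of $x$ in each $\Sigma_i$. Their union is a block neighbourhood of $x$ in $\Sigma$.

(b) Let $y\in f^{-1}(\Sigma)$. Choose a compact domain $V$ that is a neighbourhood of $y$ and on which $f$ has relative dimension zero. Choose a block neighbourhood of $f(y)$, and let $p(g^{-1}(\overline S_n))$ be one of its pieces, with $p\colon Y\to X$. The preimage of this piece in $V$ is the image of $(g\circ\mathrm{pr}_1)^{-1}(\overline S_n)\subset Y\times_XV$. It is a block because $g\circ\mathrm{pr}_1$ has relative dimension zero.

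(c) Let $V$ be a compact neighbourhood of $x\in f(\Sigma)$. By properness, $\Sigma\cap f^{-1}(V)$ lies in a block $B\subset\Sigma$. Then $f(B)$ is a block neighbourhood of $x$ in $f(\Sigma)$.

Minimality follows from Definition 4.1.1, and stability under intersections from Theorem 4.1.2(3).

A compact piecewise linear subset of a skeleton $u^{-1}(S_n)$ as in (S1) is the trace of a compact domain. We can shrink this domain so that $u$ has relative dimension zero on it. The images of the subset are therefore blocks, and by (a) every ordinary skeleton is in the class. The last assertion now follows from (S2) and Theorem 4.1.2(4). ∎

### 4.3. Families of morphisms

**4.3.1. Theorem.** *Assume $k$ is algebraically closed. Let $Y$ and $S$ be compact, and let $g\colon Y\to\mathbf A^n$ have relative dimension zero. Let $X$ be an $S$-space and $f\colon Y\times S\to X$ an $S$-morphism. For $s\in S$ put*
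$$\Sigma_s=f_s\bigl(g_{\mathscr H(s)}^{-1}(\overline S_{n,\mathscr H(s)})\bigr)\subset X_s.$$
*The $\Sigma_s$ are quotients of one generalised polytope by relations belonging to one definable family. In particular, they have finitely many homeomorphism types.*

*Proof.* Choose tubes $U_i\to Y$ as in Proposition 3.2.1(2). By the second part of (S1), the map $(|h_i|,|t|)$ identifies the core of $U_i$ over every $\mathscr H(s)$ with the same polytope $P_i$. So $\Sigma_s$ is a quotient of $\coprod P_i$.

Apply Theorem 2.3.1 to the compact $S$-space $(U_i\times S)\times_X(U_j\times S)$, with $v=(G_i,h_i,G_j,h_j)$ and subtuples $G_i,G_j$. As in the proof of formula (2), the relations induced on $P_i\times P_j$ belong to one definable family. Conclude by Lemma 1.4.1. ∎

## 5. Two counterexamples

Here $k$ is arbitrary. Fix $\varpi\in|k^\times|\Gamma$ with $\varpi<1$.

### 5.1. Arbitrary skeleta

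**5.1.1. Proposition.** *The bidisc $\mathbf D_1^2$ contains a $c$-skeleton $\Sigma$, isomorphic to a segment and with $d_k=2$ at every point, such that:*

1. *its first projection is not a skeleton, and the kernel of this projection on $\Sigma$ is not piecewise linear;*
2. *the union $\Sigma\cup S_2\subset\mathbf A^2$ is not a skeleton.*

*Proof.* Choose monic polynomials $q_1,q_2,\ldots\in k^\circ[T]$ whose reductions are irreducible, pairwise distinct, and different from $T$. Write $\|\cdot\|$ for the Gauss norm. For $0<\rho\leq1$, let $\xi_n(\rho)\in\mathbf D_1$ be the point
$$\sum_ja_jq_n^j\longmapsto\max_j\|a_j\|\rho^j\qquad(\deg a_j<\deg q_n).$$
These points form the segment from a zero of $q_n$ to $\xi_n(1)=\eta_1$. If $\|a\|=1$ and the reduction of $q_n$ does not divide that of $a$, then $|a|=1$ on this segment. So the norm of any nonzero polynomial is constant on all but finitely many of the segments.

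On $[2^{-n},2^{1-n}]$, let $b_n$ be the tent function equal to $0$ at the endpoints and to $1$ at the midpoint. Put $\xi(\tau)=\xi_n(\varpi^{b_n(\tau)})$ on this interval, and $\xi(0)=\eta_1$. Define
$$y(\tau)=[\xi(\tau),\varpi^\tau]\in\mathbf D_1\times\mathbf D_1,\qquad\Sigma=y([0,1]).$$
Each $y(\tau)$ has $d_k=2$, since $(q_n,t)$ is Gaussian there for a suitable $n$.

For a nonzero polynomial $a=\sum a_i(T)t^i$, we have $|a(y(\tau))|=\max_i|a_i(\xi(\tau))|\varpi^{i\tau}$. Only finitely many tents affect this expression. So it is a positive continuous $c$-piecewise linear function of $|t|=\varpi^\tau$.

It follows that $y$ is continuous. It also follows that $|t|$, together with the norms of any finite family of nonzero polynomials, embeds $\Sigma$ as a $c$-polytope. These polynomials generate a dense subgroup of each $\mathscr H(y(\tau))^\times$. These are the two hypotheses of the criterion [DT, Lemma 4.3.6], so $\Sigma$ is a $c$-skeleton isomorphic to $[\varpi,1]$.

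Its projection is $\bigcup_n\xi_n([\varpi,1])$. Removing $\eta_1$ leaves infinitely many components, which cannot happen in a compact piecewise linear space. The fibre over $\eta_1$ corresponds to $\{0\}\cup\{2^{-n}:n\geq0\}$, which is not a finite union of intervals. This proves (1).

The same set describes $\Sigma\cap S_2$. If $\Sigma\cup S_2$ were a skeleton, both $\Sigma$ and $S_2$ would be piecewise linear in it [DT, 4.3.3], and so would their intersection. This proves (2). ∎

### 5.2. Analytic functions at infinity

The next construction adapts Osgood's classical example of an analytic map whose image satisfies no analytic equation.

**5.2.1. Proposition.** *There is a block $\Sigma\subset\mathbf A^3$, consisting of two segments that meet only at the origin, with the following property. For no domain $V$ containing the origin do the norms of finitely many functions in $\mathscr O(V)$ separate the points of $\Sigma\cap V$.*

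*Proof.* The series $\theta(v)=\sum_{n\geq1}v^{n!}$ converges on $\mathbf D_\varpi$. It is transcendental over $k(v)$ by Liouville's argument. On the tube $\{|v|=\varpi\}\times\mathbf D_1$, consider
$$f_0(v,t)=(t,\ tv,\ t\theta(v)),\qquad f_1(v,t)=(t,\ tv,\ t\theta(v)+t^2).$$
Put $\gamma_j(\rho)=f_j([\eta_\varpi,\rho])$ for $\rho\in[0,1]$, and let $\Sigma$ be the union of the two images.

We have $|T_1(\gamma_j(\rho))|=\rho$. For $\rho>0$, the function $T_3-T_1\theta(T_2/T_1)$ is defined on a domain containing both $\gamma_j(\rho)$. Its norms at these two points are $0$ and $\rho^2$. So the segments meet only at the origin.

Let $a$ be a nonzero analytic germ at the origin, with lowest homogeneous part $a_d$. For both $j$,
$$a\circ f_j=t^d\,a_d(1,v,\theta(v))+O(t^{d+1}).$$
The leading coefficient is nonzero by transcendence. Hence $|a(\gamma_0(\rho))|=|a(\gamma_1(\rho))|$ for all small $\rho$. A domain containing the rigid point $0$ is a neighbourhood of it. So finitely many functions on such a domain fail to separate $\gamma_0(\rho)$ from $\gamma_1(\rho)$ when $\rho$ is small. ∎

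The source of this example is a disjoint union of two segments, each with the chart $|t|$. Having charts given by norms of analytic functions is therefore not preserved by proper direct images. The structure of Theorem 4.1.2 is preserved.
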